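\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[Raynaud's group-scheme and the fixed divisor]
{Raynaud's group-scheme from the fixed divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
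\maketitle

\section{Introduction}

\subsection{Wild reduction of Galois coverings}
Let $R$ be a discrete valuation ring of characteristic $0$ and residue
characteristic $p$. Let a finite group $G$ act on a generically smooth
stable marked curve $Y$ over $R$, freely on the generic fiber away from
the markings, and put $X=Y/G$. When $p\nmid |G|$, the curve $Y$ is a
principal $G$-bundle over a twisted curve $\cX$ with coarse space $X$,
see \cite{ACV}. Abramovich \cite[\S 3.2]{A} proved that this persists
when $G$ has a normal $p$-Sylow subgroup of order $p$, provided $G$ is
allowed to degenerate to a finite flat group-scheme $\cG\to\cX$.

His proof, which is also the one invoked in \cite{AR}, proceeds by
extension. A group-scheme is found at the generic points of the special
fiber by an argument of Raynaud \cite[Proposition 1.2.1]{Raynaud} (see
also \cite{Romagny}). Local stacks and local liftings of $Y\to X$ are
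glued, and the lifting is shown to be flat. Then the group-scheme, its
group law and the freeness of its action are carried across codimension
$2$ by S2-saturation.

The aim of this note is a direct proof of the full statement (Theorem
\ref{Th:main}). Both $\cX$ and $\cG$ are written down globally, by one
formula, from the vertical divisor $D\subset Y$ fixed by the $p$-Sylow
subgroup. That the formula works comes down to a Vandermonde determinant
(Proposition \ref{Prop:det}), which gives flatness, the group law and the
principal bundle property together. Raynaud's proposition is not used,
no group-scheme is extended across codimension $2$, and no stacks are
glued.

\subsection{Sources}
The auxiliary $\bmu_d$-cover in Lemma \ref{Lem:chart} is taken from
\cite[\S 3.2]{A}; what we add is that it is generated by one element and
that $D$ has an invariant equation on it. Hopf orders generated by an
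element $(\sigma-1)/a$ go back to Tate and Oort \cite{TO} and Larson
\cite{Larson}. Recognizing them as associated orders, and detecting
principal bundles by discriminants, are ideas from the Hopf--Galois theory
of local fields, see Childs \cite{Childs} and Greither \cite{Greither}.
Principal fixed ideals are related to monogenic extensions by Kir\'aly and
L\"utkebohmert \cite{KL}, and effective models of order $p$ in equal
characteristic are described by Lorenzini and Schr\"oer \cite{LS}.
The facts on discs and annuli in Section \ref{Sec:fixed} are well known,
compare Henrio \cite{Henrio}. We prove what we need of all this.

Besides standard facts on nodal curves and flat descent, we use Artin's
theorem \cite[Theorem 6.1]{Artin}: the fppf quotient stack of a groupoid
in schemes, whose source and target maps are flat and finitely presented,
is algebraic. Twisted curves are understood as in
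\cite[Definition 2.1]{AOV}.

\section{The group-scheme attached to a divisor}

\subsection{Functions on $G$ with congruences}
Throughout, $G$ has order $N$, with $p^2\nmid N$, and its $p$-Sylow
subgroup $P=\langle\sigma\rangle$ is normal. Put $q=|P|\in\{1,p\}$.
Groups act on schemes on the right and on functions on the left.

When $G$ acts on a ring $B$, the fixed scheme of $g\in G$ is defined by
the ideal $I_g=I_g(B)$ generated by all $gb-b$. We have
$I_{g^m}\subset I_g$ and $hI_g=I_{hgh^{-1}}$. Hence all generators of $P$
have the same fixed ideal, and it is $G$-stable. To generate $I_g$ it is
enough to let $b$ run through generators of $B$ over a ring of invariants.

Let $\gamma$ run through a set of representatives of $G/P$, and let
$0\le j<q$. The elements $\gamma(\sigma-1)^j$ form a basis of $\ZZ[G]$,
obtained from the basis $\gamma\sigma^j$ by a unitriangular substitution.
We extend functions on $G$ linearly to the group ring.

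\begin{definition}
For an effective Cartier divisor $E$ on a scheme or algebraic stack $W$,
set
$$\cF_E=\bigl\{\phi\in\Map(G,\cO_W)\ :\
\phi\bigl(\gamma(\sigma-1)^j\bigr)\in\cO_W(-jE)
\text{ for all }\gamma,j\bigr\}.$$
\end{definition}

This module is isomorphic to $\bigoplus_{\gamma,j}\cO_W(-jE)$. So it is
locally free of rank $N$, and it commutes with flat pullback. Away from
$E$ it is the whole algebra $\Map(G,\cO_W)$ of the constant group-scheme
$G_W$.

\subsection{A determinant}

\begin{proposition}\label{Prop:det}
Let $G$ act on a ring $B$, trivially on a subring $A$, and let $a\in A$ be
a nonzerodivisor of $B$. Suppose that
\begin{enumerate}[\upshape (i)]
\item $B$ is spanned over $A$ by $1,z,\dots,z^{N-1}$, for some $z\in B$;
\item $I_g=B$ for $g\notin P$, and $I_g=aB$ for $1\ne g\in P$.
\end{enumerate}
Let $E$ be the divisor of $a$ on $\Spec A$. Then
\begin{enumerate}
\item $1,z,\dots,z^{N-1}$ is an $A$-basis of $B$,
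\item $\cF_E$ is a Hopf subalgebra of $\Map(G,A)$, and
\item the map $\theta:B\otimes_AB\to\Map(G,B)$ given by
$\theta(b\otimes b')(g)=b\cdot g(b')$ is an isomorphism onto
$B\otimes_A\cF_E$.
\end{enumerate}
Thus $G$ acts through the finite flat group-scheme $\Spec\cF_E$, under
which $\Spec B\to\Spec A$ is a principal bundle.
\end{proposition}

{\bf Proof.} By (ii), the operator $\delta=(\sigma-1)/a$ preserves $B$.
We claim that the $N\times N$ matrix
$$M=\bigl(\gamma\delta^j(z^i)\bigr)_{(\gamma,j),\ 0\le i<N}$$
is invertible over $B$. Put $\ell=\frac Nq\binom q2$. Row operations
change $\gamma\sigma^j$ into $\gamma(\sigma-1)^j=a^j\gamma\delta^j$, so
$$a^\ell\det M\ =\ \det\bigl(g(z^i)\bigr)_{g,i}\ =\
\pm\prod_{\{g,g'\}}(gz-g'z).$$
The factor $gz-g'z$ generates the ideal $g'I_{g'^{-1}g}$. It is therefore
$a$ times a unit for the $\ell$ pairs with $gP=g'P$, and a unit for all
other pairs. Cancelling $a^\ell$ proves the claim.

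A linear relation over $A$ among the $z^i$ is a relation among the columns
of $M$. This gives (1), and in particular $B\cap A[1/a]=A$.

The $\gamma\delta^j$ form a basis of the group ring $A[1/a][G]$. Let
$\Lambda$ be their $A$-span. Then
$$\Lambda=\{\lambda\in A[1/a][G]\ :\ \lambda B\subset B\}.$$
Indeed, if $\lambda$ preserves $B$ and $c$ is its row of coordinates, then
$cM$ has entries in $B$, so $c$ has entries in $B\cap A[1/a]=A$. Hence
$\Lambda$ is an $A$-algebra, generated by $G$ and $\delta$. The coproduct,
antipode and counit of the group ring send $\delta$ to
$$\delta\otimes1+\sigma\otimes\delta,\qquad -\sigma^{-1}\delta,\qquad 0,$$
so $\Lambda$ is a Hopf algebra containing $A[G]$. Its dual is $\cF_E$,
which gives (2).

Finally, $\theta$ takes values in
$\operatorname{Hom}_A(\Lambda,B)=B\otimes_A\cF_E$, and as a map of free
$B$-modules it has matrix $M$. This gives (3). The last assertion
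follows, since the coaction is $b\mapsto\theta(1\otimes b)$. \qed

\section{Curves}

\subsection{The fixed divisor}\label{Sec:fixed}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$,
fraction field $K$ of characteristic $0$, and residue field $k$ of
characteristic $p$. Let $Y$ be a stable curve over $R$, possibly marked,
with $Y_K$ smooth. Let $G$ act on $Y$ over $R$, with quotient $X$. As in
\cite{A}, we assume that the closure $\Sigma$ of the set of points of
$Y_K$ fixed by some $g\neq1$ is a disjoint union of sections of the smooth
locus. We call a point of $Y$ a {\em marking} if it lies on $\Sigma$, and
{\em general} if it is neither a marking nor a node.

Let $U=\Spec A_0$ be the strict henselization of $X$ at a closed point,
with residue field $\kappa$. These schemes $U$ are flat over $X$ and cover
it. The scheme $Y_U$ is a disjoint union of strict henselizations of $Y$,
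permuted transitively by $G$. Choose one of them, $\Spec C$, and let $H$
be its stabilizer, of order $d$. Then $C$ is a normal domain on which $H$
acts faithfully, and $C^H=A_0$.

At a smooth point $C$ is a strict henselization of $R[s]$; at a marking we
take for $s$ an equation of $\Sigma$. At a node $C$ is the strict
henselization of $R[s,t]/(st-\pi^n)$ at the origin. We write formulas for
a node, with the convention that the second coordinate is omitted at
smooth points. The local ring $C$ is finite and unramified over
$A_0[s,t]$, whose residue field is separably closed, so $C=A_0[s,t]$.

No $h\in H$ exchanges the branches of a node. Otherwise, comparing
divisors, $hs=\epsilon t$ and $ht=\epsilon^{-1}s$ for a unit $\epsilon$,
and $I_h(C)=(s-\epsilon t)$ would define a horizontal fixed curve through
the node. So at markings and nodes we have
$$hs=\epsilon_hs,\qquad ht=\epsilon_h^{-1}t,\qquad\epsilon_h\in C^\times.$$
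Put $e_h=\epsilon_h-1$ in these two cases, and $e_h=hs-s$ at a general
point. Then at a general point, a marking and a node respectively,
\begin{equation}\label{Eq:fixed}
I_h(C)\ =\ (e_h),\qquad e_h\cdot(s),\qquad e_h\cdot(s,t).
\end{equation}

\begin{lemma}\label{Lem:monomial}
Let $1\ne h\in H$. Up to a unit, $e_h$ is a power of $\pi$ at a smooth
point, and a monomial in $\pi,s,t$ at a node. If $h\notin P$, then $e_h$
is a unit.
\end{lemma}

{\bf Proof.} As $K$ has characteristic $0$, the fixed scheme of $h$ on
$Y_K$ is reduced, so it is a subscheme of $\Sigma$. By (\ref{Eq:fixed}),
$e_h$ is invertible in $C[1/\pi]$. At a smooth point $\pi$ is prime, and
the first claim follows. At a node, after removing a power of $\pi$ we are
left with a function $b$ whose divisor is a multiple $mL$ of one branch,
say of $L=\{\pi=s=0\}$. The divisor of $s$ is $nL$, so $b^n/s^m$ is a
unit. On the other branch $s$ is a uniformizer, whence $n\mid m$. Thus
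$b/s^{m/n}$ is a unit.

Suppose that $h\notin P$ and that $e_h$ is not a unit. Then $h$ acts
trivially on a branch of the special fiber. So does $g=h^p$, whose order
$m>1$ is prime to $p$. At the generic point of this branch write
$gs-s=\pi^ic$ with $c$ a unit. Summing the translates under
$\langle g\rangle$ gives $0=\sum_{j=0}^{m-1}g^jc\equiv mc\pmod\pi$, a
contradiction. \qed

\begin{definition}
The {\em fixed divisor} $D$ is the sum of the components of $Y_k$, each
counted with the length of the fixed scheme of $\sigma$ at its generic
point. If $P=1$ we put $D=0$.
\end{definition}

The divisor $D$ is $G$-invariant. By (\ref{Eq:fixed}) and the lemma it is
Cartier: on $\Spec C$ it has the equation $e=e_\sigma$ if
$1\neq\sigma\in H$, and $e=1$ otherwise.

\subsection{Charts}
At a marking or a node, put $\nu=\prod_{h\in H}\epsilon_h$ and consider
the norms $x=\nu s^d$ and $y=\nu^{-1}t^d$ of $s$ and $t$. It is standard
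(see \cite[Proposition 10.3.48]{Liu}) that these are coordinates on $X$,
that is, $A_0$ is the strict henselization $A_1$ of
$R[x,y]/(xy-\pi^{nd})$, or of $R[x]$, at the origin. Here is the reason.
The completion $\widehat C$ is finite over $\widehat A_1$. Its degree can
be read at the generic point of a branch of the special fiber, and is
$[\kappa((s)):\kappa((x))]=d$. Since $\widehat A_1$ is normal, it equals
$\widehat C^H=\widehat A_0$, and therefore $A_1=A_0$.

In these two cases put $r=d$ and
$$A=A_0[u,v]/(u^d-x,\ v^d-y,\ uv-\pi^n),$$
to be read as $A_0[u]/(u^d-x)$ at a marking. This is the strict
henselization of $R[u,v]/(uv-\pi^n)$, or of $R[u]$. Let $\bmu_r$ act on
$u,v$ with weights $1,-1$. At a general point put $r=1$ and $A=A_0$. With
$Z=\Spec A$, the stacks
$$\cX_U=[Z/\bmu_r]$$
are tame with coarse space $U$, and are precisely local models of the kind
required of a twisted curve.

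\begin{lemma}\label{Lem:chart}
There are a $G$-equivariant principal $\bmu_r$-bundle
$V=\Spec B\to Y_U$, a $G$-invariant and $\bmu_r$-equivariant $U$-morphism
$V\to Z$, and an element $a\in A$ defining the pullback of $D$ to $V$,
such that $A,B,a$ satisfy the hypotheses of Proposition \ref{Prop:det}.
\end{lemma}

{\bf Proof.} We first construct an $H$-equivariant bundle $\Spec C'$ over
$\Spec C$. At a general point take $C'=C$ and $w=s$, a root of
$\prod_h(T-hs)\in A[T]$. Otherwise take
$$C'=C[w]/(w^d-\nu),\qquad u=sw,\qquad v=t/w,\qquad hw=w/\epsilon_h,$$
with $\bmu_d$ acting on $w$ with weight $1$. The last formula extends the
action of $H$, because $h\nu=\nu/\epsilon_h^d$ and
$\epsilon_{gh}=\epsilon_g\,g(\epsilon_h)$. This action commutes with
$\bmu_d$ and fixes $u$ and $v$, which satisfy the equations of $A$. Since
$w$ is a unit, $\fm_AC'=(\pi,s,t)C'$. So in all three cases
$$C'/\fm_AC'=\kappa[w]\simeq\kappa[T]/(F)$$
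with $F$ monic of degree at most $d$. By Nakayama's lemma $C'=A[w]$, and
hence
\begin{equation}\label{Eq:principal}
I_h(C')=(hw-w)=e_hC'\qquad(h\in H).
\end{equation}

Let $V=(\Spec C')\times^HG$ be the induced bundle over $Y_U$. As an
$A$-algebra, $B$ is a product of $N/d$ copies of $C'$. It is finite over
the domain $A$ and of the same dimension, so $A\subset B$. The field
$\kappa$ is infinite, so $F$ has $N/d$ pairwise coprime translates
$F(T-c)$. By the Chinese remainder theorem the $\kappa$-algebra
$B/\fm_AB$, of dimension at most $N$, has a single generator. Nakayama's
lemma gives (i).

Let $a\in A$ be the monomial associated with $e$ by Lemma
\ref{Lem:monomial}, with $s,t$ replaced by $u,v$. Then $aC'=eC'$.
Moreover $a$ divides a power of $\pi$, so it is a nonzerodivisor of $B$.
An element $g\notin H$ moves the idempotent of the factor $C'$, so
$I_g(B)C'=C'$. Together with (\ref{Eq:principal}) and Lemma
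\ref{Lem:monomial}, this shows that (ii) holds in the factor $C'$, and
that $a$ defines $D$ there. Since $a$ and $D$ are invariant and $P$ is
normal, translating by $G$ gives the same in every factor. \qed

\subsection{The twisted curve and the group-scheme}

\begin{theorem}[Abramovich]\label{Th:main}
Let $Y\to X$ be as in Section \ref{Sec:fixed}, where $p^2\nmid|G|$ and $G$
has a normal $p$-Sylow subgroup. Then one can find
\begin{enumerate}
\item a twisted curve $\cX$ with coarse space $X$,
\item a morphism $f:Y\to\cX$ over $X$,
\item a finite flat group-scheme $\cG$ over $\cX$,
\item a homomorphism $G_\cX\to\cG$, invertible over $\cX_K$, and
\item a $\cG$-action on $Y$ inducing the given $G$-action,
\end{enumerate}
which make $f$ a principal $\cG$-bundle. Explicitly, $D=f^*E$ for an
effective Cartier divisor $E$ on $\cX$, and
$$\cX=[\,Y/\Spec\cF_D\,],\qquad\cG=\Spec\cF_E.$$
The group-scheme $\cG$ is the effective model of $G$, that is, the
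schematic image of $G_\cX$ in $\Aut_\cX Y$. It is compatible with every
flat base change $R\subset R'$.
\end{theorem}

{\bf Proof.} {\em The curve.} Dividing $V\to Z$ by $\bmu_r$ gives a
morphism $Y_U\to\cX_U$, which is finite, flat and surjective by
Proposition \ref{Prop:det}(1). So $\cX_U$ is the quotient of $Y_U$ by the
finite flat groupoid
$$\Gamma_U=Y_U\times_{\cX_U}Y_U=(V\times_ZV)/\bmu_r.$$
The morphism of groupoids $V\times G\to V\times_ZV$ is given on functions
by $\theta$. It is $\bmu_r$-equivariant, so it descends to
$Y_U\times G\to\Gamma_U$. By Proposition \ref{Prop:det}(3) and descent
along $V\to Y_U$, this identifies the algebra of $\Gamma_U$ with
$\cF_D|_{Y_U}\subset\Map(G,\cO_{Y_U})$.

Thus over each $U$ the sheaf $\cF_D$ is a subalgebra of $\Map(G,\cO_Y)$,
and the source, target, identity, inverse and composition of the groupoid
$Y\times G\rightrightarrows Y$ pass to its spectrum. Each of these
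assertions says that a given map of coherent $\cO_X$-modules lands in a
given submodule, so they hold over $X$. We obtain a finite flat groupoid
$\Gamma=\Spec\cF_D\rightrightarrows Y$ over $X$, with a morphism of
groupoids $Y\times G\to\Gamma$.

Let $\cX=[Y/\Gamma]$, algebraic by Artin's theorem, and let $f$ be the
quotient map. It is finite and flat, and $G$ acts on $Y$ over $\cX$. The
stack $\cX$ has finite diagonal, and is proper with geometrically
connected fibers because $Y$ is. Since
$\cX\times_XU=[Y_U/\Gamma_U]=\cX_U$ for every $U$, it is a twisted curve
with coarse space $X$.

{\em The group-scheme.} The charts $Z\to\cX$ are flat and cover $\cX$, and
$Y\times_\cX Z=V$. The ideal $\cO_\cX\cap f_*\cO_Y(-D)$ pulls back on $Z$
to $A\cap aB=aA$. It therefore defines a Cartier divisor $E$, supported in
the special fiber, with $f^*E=D$. We must show that $\cF_E$ is a Hopf
subalgebra of $\Map(G,\cO_\cX)$, that the coaction on $f_*\cO_Y$ lands in
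$f_*\cO_Y\otimes\cF_E$, and that $Y\times_\cX\cG\to Y\times_\cX Y$ is an
isomorphism for $\cG=\Spec\cF_E$. All three can be tested on the charts,
where they are Proposition \ref{Prop:det}. The homomorphism $G_\cX\to\cG$
is invertible away from $E$, and so over $\cX_K$.

{\em Base change.} As $\cG$ is finite and acts freely, it is a closed
subgroup of $\Aut_\cX Y$. Also, $G_\cX\to\cG$ is injective on functions.
These two properties say that $\cG$ is the effective model, and both are
preserved by flat base change. If $R'$ is a discrete valuation ring
dominating $R$, then moreover $D_{R'}$ is the fixed divisor of $Y_{R'}$,
since for $P\neq1$ the divisor $D$ agrees with the fixed scheme of
$\sigma$ at general points. So the entire construction, applied to
$Y_{R'}$, returns $\cX_{R'}$ and $\cG_{R'}$. \qed

\begin{remark}
Away from the nodes $a$ is a power of $\pi$, and $Z\to U$ is faithfully
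flat. So over the smooth locus the divisor $E$, the group-scheme $\cG$ and
its action are already defined over $X$. This recovers the theorem of
\cite[\S 3.1]{A} as well.
\end{remark}

\begin{example}
At a node the twisting is needed even to write down $\cG$. Take
$|G|=p=2$, suppose $\pi^n\mid2$, and let $\sigma s=-s/(1+s)$ on the node
$st=\pi^n$. Then $e_\sigma=-(2+s)/(1+s)$ is a unit times $s$. So $a=u$,
which is a function on $Z$ but not on $X$, and on this chart
$$\cG=\Spec A[T]/(T^2-uT).$$
\end{example}

\end{document}
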